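\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_{3}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{An eta quotient proof of the 8 case of Sylvester's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

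\begin{abstract}
Let $p\equiv8\pmod9$ be prime. Burungale and Tian showed that $p$ and $p^2$
are sums of two rational cubes, and Yin shortened their argument. Both proofs
build on Yin's solution of the $4,7$ cases. We give a direct proof which needs
nothing from those cases. The descent class of the CM point turns out to be a
unit given by an eta quotient, and the norm of this unit is a cubic residue
symbol. It follows that both of Yin's traced CM points have infinite order.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of P\'epin, Lucas and Sylvester that an odd
prime $p\equiv2,5\pmod9$ is not a sum of two rational cubes. The cubic
$a^3+b^3=n$ is isogenous over $\Q$ to
\[
E_n:\quad y^2=x^3+\frac{n^2}{4},
\]
so the question for the other primes concerns the rank of $E_p(\Q)$. When
$p\equiv4,7,8\pmod9$, this rank is at most one \cite{Sel} and the root number
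is $-1$ \cite{BS}. These facts led to the following statement.

\begin{conjecture}[Sylvester]
Every prime $p\equiv4,7,8\pmod9$ is a sum of two rational cubes.
\end{conjecture}

After an announcement by Elkies \cite{Elk} and partial results of
Dasgupta--Voight \cite{DV} and Yin \cite{Yin8}, the conjecture was proved in
2026, by Yin \cite{Yin47} for the classes $4,7$ and by Burungale--Tian
\cite{BT} for the class $8$. (The paper \cite{BT} also determines the analytic
rank, which we do not discuss.) Yin \cite{Yin} then found a shorter argument
for the class $8$. Both treatments of this class choose an auxiliary prime
$q\equiv4\pmod9$ and start from a cubic identity between two conjugate modular
parametrizations of level $9q$. The identity comes from \cite{Yin47}, where it
is deduced from the full BSD formula for CM curves of rank zero
(Burungale--Flach) and the unbounded denominators theorem
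(Calegari--Dimitrov--Tang).

We reprove the main theorem of \cite{Yin} without these inputs. The new step is
to compare a single parametrization with the modular unit
$(\eta(z)/\eta(qz))^8$ on $X_0(q)$. This makes the descent class of the CM
point explicit. We then have no need of Manin--Stevens constants, of the
conjugate parametrization and its non-torsion point, of the Hecke trace
relation, or of the reduction of the elliptic curves at $p$. The results that
we quote are standard facts on modular forms, elliptic curves and complex
multiplication.

Several ideas are borrowed. The auxiliary prime and the CM points are those of
\cite{BT,Yin47,Yin}, and the comparison of weighted and unweighted traces
modulo $\sqrt{-3}$ is from \cite{BT}. Kronecker's congruence is applied to this
problem in \cite{Yin8,Yin}. Detecting Heegner points by the values of a modular
unit is the Eisenstein descent of Mazur \cite{Maz79} and Gross \cite{Gross};
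see also \cite{Ren}. Proposition \ref{prop:J} is a special case of Mazur's
theorems in \cite{Maz77}, but we give a short direct proof of it.

\subsection*{Organization of the paper}
The theorem is stated in Section \ref{sec:main}. Section \ref{sec:J} shows that
$J_0(q)$ has no $3$-torsion over $\Q(\sqrt{-3})$. Section \ref{sec:eta} uses
this to compare the parametrization with the eta quotient. Section
\ref{sec:unit} computes the descent class of the CM point and its norm, and
Section \ref{sec:proof} finishes the proof. Section \ref{sec:ex} is a check for
$p=17$.

\subsection*{Use of AI}
This paper was written by an AI system. No step depends on a machine
computation.

\section{The main result}\label{sec:main}

\subsection{The auxiliary prime and the fields}

Let $\omega=e^{2\pi i/3}$, $\lambda=\sqrt{-3}$, $K=\Q(\omega)$ and
$e(z)=e^{2\pi iz}$. The ring $\OO_K$ acts on $E_n$ with
$[\omega](x,y)=(\omega x,y)$, and $E_n[\lambda]=\{O,(0,\pm n/2)\}$. We use
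cubic reciprocity in the form $(\alpha/\beta)_3=(\beta/\alpha)_3$ for coprime
$\alpha,\beta\equiv\pm1\pmod3$.

Fix a prime $p\equiv8\pmod9$ and a prime $q$ such that
\begin{equation}\label{eq:aux}
q\equiv4\pmod9,\qquad q=\varpi\bar\varpi,\qquad \varpi\equiv1\pmod3,\qquad
\cub{\varpi}{p}=\cub{p}{\varpi}\ne1.
\end{equation}
To find $q$, apply Chebotarev's theorem to the automorphism
$\zeta_9\mapsto\zeta_9^4$, $\sqrt[3]p\mapsto\omega\sqrt[3]p$ of
$K(\zeta_9,\sqrt[3]p)/K$. Put $k=(q-1)/3$. Then
\begin{equation}\label{eq:k}
k\equiv1\pmod3,\qquad \cub{\omega}{\varpi}=\omega^k=\omega.
\end{equation}

Let $H$ be the ring class field of $\OO_p=\Z+p\OO_K$. It has degree $(p+1)/3$
over $K$ and is unramified outside $p$. Write $\sigma_\alpha$ for the Artin
symbol of $(\alpha)$. An element of an abelian extension of $K$ unramified
outside $3pq$ lies in $H$ if and only if it is fixed by $\sigma_\alpha$ for
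every $\alpha\in\OO_p$ prime to $3pq$. Since $p\equiv8\pmod9$, rational
integers and units of $K$ are cubes modulo $p$, so $(p/\alpha)_3=1$ for these
$\alpha$ by reciprocity. Hence $\sqrt[3]p\in H$.

Fix $t$ with $t^3=\varpi$. The extension $K(t)/K$ is totally ramified at
$\varpi$, so we may set
\[
G=\Gal(H(t)/K(t))=\Gal(H/K),\qquad
\kappa(\sigma)=\sigma(\sqrt[3]p)/\sqrt[3]p\quad(\sigma\in G).
\]

\subsection{The construction of the CM points}

Put
\[
f(z)=\sum_{\substack{\alpha\in\OO_K\\ \alpha\equiv1\ (3)}}
\cub{\bar\alpha}{\varpi}\alpha\,e(\alpha\bar\alpha z/3)
=\sum_{n\equiv1\ (3)}a_n\,e(nz/3).
\]
By \eqref{eq:k}, the Hecke character in this sum has conductor
$(\lambda\bar\varpi)$. Therefore $f(3z)$ is a newform of weight two, level $9q$
and character $d\mapsto(d/\varpi)_3$ \cite[Theorem 4.8.2]{Miy}. In particular,
$f(z)\,dz$ is a differential on the modular curve $X_\Gamma$, where
\[
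\Gamma=\left\{\smat abcd\in\Gamma_0(q):\ b\equiv c\equiv0\ (\mathrm{mod}\ 3),\
(d/\varpi)_3=1\right\}.
\]
Let $\varphi:X_\Gamma\to E_\varpi(\CC)$ be any nonconstant holomorphic map with
$\varphi(\infty)=O$ which pulls $dx/y$ back to a multiple of $f(z)\,dz$. Such
maps exist by Lemma \ref{lem:param}. Choose $r\in\Z$ with
\[
r^2-r+1\equiv0\pmod{3q},\qquad -r\equiv\omega\pmod\varpi,
\]
so that $r\equiv2\pmod3$, and put
\[
\tau=-\frac1{\omega+r},\qquad P=\varphi(p\tau).
\]
We shall see that $P\in E_\varpi(H(t))$. For $i=1,2$ define
\[
z_i=\sum_{\sigma\in G}[\kappa(\sigma)^{-i}]P^\sigma,
\]
and let $R_i\in E_{p^i}$ be the image of $z_i$ under the isomorphism
$(x,y)\mapsto(\sqrt[3]p^{\,2i}x/t^2,\ p^iy/\varpi)$.

Our variable on the upper half-plane is three times that of \cite{Yin}: the
objects $f^c(z)$, $\varphi^c(z)$, $\tau_r$ of that paper are our $f(3z)$,
$\varphi(3z)$, $\tau/3$. The points $P$, $z_i$, $R_i$ are the same as there.

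\begin{theorem}\label{thm:main}
Let $p\equiv8\pmod9$ be prime. For all choices made above, $z_1$ and $z_2$ have
infinite order, and $R_i$ is a point of infinite order in $E_{p^i}(K)$ for
$i=1,2$. Each of $p$ and $p^2$ is a sum of two nonzero rational cubes.
\end{theorem}

Here is the plan. Identify $E_\varpi$ with $E_1$ over $K(t)$, and take
$\varphi$ of minimal degree. We show that the descent function $y+\frac12$
pulls back to $(\eta(z)/\eta(qz))^8$, up to a constant and a cube (Proposition
\ref{prop:eta}). The descent class of $P$ is then
\begin{equation}\label{eq:u}
u=\left(\frac{\eta(p\tau)\,\eta(q\tau)}{\eta(\tau)\,\eta(pq\tau)}\right)^8
\end{equation}
(Proposition \ref{prop:class}). So the class of $z_i$ is $\Nm_{H/K}u$, which
equals $(\varpi/p)_3$ (Proposition \ref{prop:norm}). This is not a cube in $H$,
whereas $z_i$ would have trivial class if it were torsion.

\section{The group \texorpdfstring{$J_0(q)(K)$}{J0(q)(K)} has no
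\texorpdfstring{$3$}{3}-torsion}\label{sec:J}

Recall that $\eta^8$ is a modular form of weight four on $\Gamma(3)$, and that
\[
h(z)=\left(\frac{\eta(z)}{\eta(qz)}\right)^8
=e(-kz)\prod_{q\nmid n}(1-e(nz))^8=\sum_{n\ge-k}c_n\,e(nz)
\]
is a function on $X_0(q)$ defined over $\Q$ \cite[Section 3.2]{Lig}. It
satisfies
\begin{equation}\label{eq:h}
\operatorname{div}h=k\bigl((0)-(\infty)\bigr),\qquad
h\bigl(-1/(qz)\bigr)=q^4/h(z).
\end{equation}

\begin{proposition}\label{prop:J}
The Jacobian $J$ of $X_0(q)$ satisfies $J(K)[3]=0$. Hence a function in
$K(X_0(q))^\times$ whose divisor is divisible by $3$ has the form $cw^3$, with
$c\in K^\times$ and $w\in K(X_0(q))$.
\end{proposition}

\begin{proof}
\emph{1. A relation among Hecke operators.}
Let $F=\sum b_ne(nz)$ be a normalized eigenform in $S_2(\Gamma_0(q))$. The
differential $hF\,dz$ has no pole outside $\infty$, so its residue there is
zero, that is, $\sum_{n=1}^kc_{-n}b_n=0$. Such forms span $S_2(\Gamma_0(q))$,
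so
\begin{equation}\label{eq:hecke}
\sum_{n=1}^kc_{-n}T_n=0\quad\text{on }J.
\end{equation}

\emph{2. The Eisenstein eigenvalues violate this relation modulo $3$.}
Let $\sigma_1(n)$ be the sum of the divisors of $n$, and put
$\Sigma=\sum_{n=1}^kc_{-n}\sigma_1(n)$. Logarithmic differentiation gives
\[
\frac{h'}{2\pi i}
=h\cdot\Bigl(-k-8\sum_{0<n<q}\sigma_1(n)e(nz)+O(e(qz))\Bigr).
\]
The left side has constant term zero, so $8\Sigma=-kc_0$. Now $c_0$ is the
coefficient of $U^k$ in $\prod(1-U^n)^8$. Modulo $3$, this is the coefficient
of $U^{3k+1}=U^q$ in $U\prod(1-U^n)^{24}$, the expansion of $\Delta$.
Ramanujan's congruence says that the $n$-th coefficient of $\Delta$ is
$n\sigma_1(n)$ modulo $3$ (see \cite{Ser}). Thus $c_0\equiv q(q+1)\equiv2$
modulo $3$, and $3\nmid\Sigma$ by \eqref{eq:k}.

\emph{3. Rational torsion.}
Let $W\subset J$ be a finite subgroup stable under Galois and the $T_n$ with
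$q\nmid n$, and let $J'=J/W$. At a prime $\ell\ne q$, the variety $J'$ has good
reduction, and the Eichler--Shimura relation $\Fr^2-T_\ell\Fr+\ell=0$ shows
that $T_\ell=1+\ell$ on $J'(\F_\ell)$. Reduction is injective on $J'(\Q)[3]$.
This includes $\ell=3$, since reduction is injective on torsion when the
absolute ramification index is less than $\ell-1$ \cite[Appendix]{Katz}. Hence
$T_n=\sigma_1(n)$ on $J'(\Q)[3]$ for $n<q$. By \eqref{eq:hecke}, $\Sigma$ kills
this group, so $J'(\Q)[3]=0$.

The case $W=0$ shows that complex conjugation acts by $-1$ on $V=J(K)[3]$. Now
let $W\subset J[3]$ be the orthogonal complement of $V$ for the Weil pairing.
It is stable under the $T_n$, as they are self-adjoint. The subgroup
$J[3]/W\simeq\operatorname{Hom}(V,\mu_3)$ of $J'$ has trivial Galois action, so
it is zero. Therefore $V=0$.
\end{proof}

\section{The parametrization and the eta quotient}\label{sec:eta}

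\subsection{Passing to level \texorpdfstring{$q$}{q}}

The two lemmas here are versions of known properties of Shimura's
parametrization \cite{Shi73}; compare \cite[Sections 2, 3 and 5]{Yin47}. Put
$T=\smat1101$.

\begin{lemma}\label{lem:chi}
There is a character $\chi:\Gamma_0(q)\to\mu_3$ with
$f|_2\gamma=\chi(\gamma)f$, and
\begin{equation}\label{eq:chi}
\chi\smat abcd=\omega^{ab}\cub d\varpi\qquad\text{if }3\mid c.
\end{equation}
The cyclic cubic cover $C\to X_0(q)$ defined by $\ker\chi$ is unramified
outside $S=\{\infty,0,\tau\}$.
\end{lemma}

\begin{proof}
The group $\Gamma_0(q)$ maps onto $\mathrm{PSL}_2(\F_3)\simeq A_4$. It is
generated by the kernel of this map, by $T$, and by any one element that is
antidiagonal modulo $3$. On rescaling the variable by $3$, the kernel becomes
$\Gamma_0(9q)$, so it acts on $f$ by $(d/\varpi)_3$. Clearly $f|_2T=\omega f$.
The last generator becomes an Atkin--Lehner operator $W_9$, and a newform whose
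character has trivial $3$-part is an eigenvector of $W_9$
\cite[Section 1]{AL}. So $\chi$ exists, and $\chi(\gamma)(d/\varpi)_3^{-1}$ is
a character of $A_4$ taking $T$ to $\omega$. This character is cubic. If
$3\mid c$, then $\gamma\equiv\pm T^{ab}\pmod3$, which gives \eqref{eq:chi}.

The cover can ramify only at the two cusps and the two elliptic points of order
three. For $s=r$ and $s=1-r$, the matrix
\[
\rho_s=\begin{pmatrix}-s&-1\\s^2-s+1&s-1\end{pmatrix}\in\Gamma_0(3q)
\]
has order three and fixes $-1/(\omega+s)$. From \eqref{eq:k} and \eqref{eq:chi}
we get $\chi(\rho_r)=\omega$ and $\chi(\rho_{1-r})=1$. So $\rho_{1-r}$ belongs
to the elliptic point other than $\tau$, and the cover is unramified there.
\end{proof}

\begin{lemma}\label{lem:param}
The periods of $f(z)\,dz$ on $X_\Gamma$ and on $C$ form the same lattice
$\Lambda$, and $\CC/\Lambda\simeq E_1(\CC)$. Fix such an isomorphism, and write
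the map $z\mapsto\int_{i\infty}^zf$ as
\begin{equation}\label{eq:Phi}
\Phi=(\xi,\,Y-\tfrac12):C\longrightarrow E_1,\qquad\text{so that}\quad
\xi^3=Y(Y-1).
\end{equation}
Then $\xi\circ\gamma=\chi(\gamma)\xi$ for $\gamma\in\Gamma_0(q)$, and
$Y\in K(X_0(q))$.
\end{lemma}

\begin{proof}
\emph{1. The lattice.}
The coefficient field of $f$ is $K$. Let $\bar f$ be the form with conjugate
coefficients. The periods of $(f,\bar f)$ on $X_\Gamma$ form a lattice
$\Omega\subset\CC^2$, that of an abelian surface attached to the newform
\cite{Shi73}. Let $\Lambda$ be its first projection. Since $T$ and the diamond
operators act on $X_\Gamma$, the lattice $\Omega$ is stable under
$\diag(\omega,\omega)$ and $\diag(\bar\omega,\omega)$, hence under their
difference $\diag(\lambda,0)$. So $\Lambda$ is discrete, nonzero and stable
under $\omega$. It is therefore a lattice with $j$-invariant $0$.

Reduction modulo $3$ identifies $\ker\chi/\Gamma$ with $A_4$ and takes
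$\rho_{1-r}$ to a $3$-cycle. So $\ker\chi$ is generated by $\Gamma$ and
conjugates of $\rho_{1-r}$. Elements of finite order have period zero, so the
period lattice on $C$ is also $\Lambda$. Moreover, $T$ generates
$\Gamma_0(q)/\ker\chi$ and $\Phi(z+1)=[\omega]\Phi(z)$. Hence
$\xi\circ\gamma=\chi(\gamma)\xi$, and $Y$ is a function on $X_0(q)$.

\emph{2. Rationality.}
View $X_\Gamma$ as a quotient of $X_1(9q)$, with the $\Q$-structure given by
Fourier expansions at $\infty$. The kernel of
$\operatorname{Jac}(X_\Gamma)\to\CC/\Lambda$ is connected, and its tangent
space is cut out by the $K$-rational differential $2\pi if(z)\,dz$. So this
kernel is defined over $K$, and $X_\Gamma\to\CC/\Lambda$ is a $K$-morphism to a
curve $E':y^2=x^3+D$ with $D\in K^\times$.

Take a prime of $K$ of prime norm $\ell\nmid3q$. Then $\ell\equiv1$ and
$a_\ell\equiv2\pmod\lambda$. The diamond operators act on $E'$ through $\mu_3$,
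hence trivially on $E'[\lambda]$. On this group of order three, the
Eichler--Shimura relation therefore reads $\Fr^2-2\Fr+1=0$, so $\Fr=1$. By
Chebotarev's theorem, the points $(0,\pm\sqrt D)$ are $K$-rational. Thus
$Y=\frac12\pm y/(2\sqrt D)$ has Fourier coefficients in $K$.
\end{proof}

\subsection{The function \texorpdfstring{$Y$}{Y} modulo cubes}

\begin{proposition}\label{prop:eta}
We have $h(\tau)=\varpi^4$. After replacing $\Phi$ by $-\Phi$ if necessary,
\begin{equation}\label{eq:key}
Y=\varpi^{-4}h\,w^3\qquad\text{for some }w\in K(X_0(q)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. The point $\tau$.}
We have $\Z\tau+\Z=\tau\OO_K$ and $\Z q\tau+\Z=\varpi\tau\OO_K$. So $\tau$ is a
Heegner point of conductor one, and lies in $X_0(q)(K)$. Also
$\binom{q\tau}1=\varpi\gamma\binom\tau1$ for some
$\gamma\in\mathrm{SL}_2(\Z)$, and $\gamma\in\Gamma(3)$ because
$q\equiv\varpi\equiv1\pmod3$. Hence $\eta^8(q\tau)=\varpi^{-4}\eta^8(\tau)$,
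that is, $h(\tau)=\varpi^4$.

\emph{2. The three special fibres.}
Consider the fibres of $Y:X_0(q)\to\mathbb P^1$ over $0,1,\infty$ as divisors.
By \eqref{eq:Phi} and Lemma \ref{lem:chi}, their multiplicities outside $S$ are
divisible by $3$.

At most one of these three divisors is divisible by $3$. Otherwise one of $Y$,
$Y-1$, $Y/(Y-1)$ is a cube in $\CC(X_0(q))$ by Proposition \ref{prop:J}, and
then $Y$ is a cube in $\CC(C)$ by \eqref{eq:Phi}. So $\Phi$ lifts to the cover
of $E_1$ obtained by adjoining a cube root of $y+\frac12$. This cover is
connected and unramified of degree three, since $y+\frac12$ has divisor
$3((0,-\frac12))-3(O)$. But $\Phi$ maps $H_1(C,\Z)$ onto $\Lambda$, so no such
lift exists.

Suppose that one of the three fibres misses $S$. Then it is divisible by $3$,
and so is $\deg Y$. One of the other two fibres contains at most one point of
$S$, and is then divisible by $3$ as well. We have just excluded this. Hence $Y$
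maps $S$ bijectively onto $\{0,1,\infty\}$.

\emph{3. Comparison with $h$.}
At $\infty$, the integral of $f$ vanishes to first order in $e(z/3)$, so $Y$
has a simple pole in $e(z)$. Changing the sign of $\Phi$ changes $Y$ into
$1-Y$, so we may assume that $Y(0)=0$ and $Y(\tau)=1$. As
$\operatorname{div}Y$ has degree zero, \eqref{eq:k} and \eqref{eq:h} give
\[
\operatorname{div}Y\equiv(0)-(\infty)\equiv\operatorname{div}h\pmod3.
\]
By Proposition \ref{prop:J}, $Y=chw^3$ with $c$ and $w$ defined over $K$. Here
$w(\tau)\in K^\times$, and we scale $w$ so that $w(\tau)=1$. Evaluation at
$\tau$ gives $c=\varpi^{-4}$.
\end{proof}

From now on the sign of $\Phi$ is fixed so that \eqref{eq:key} holds.

\section{The descent class of the CM point}\label{sec:unit}

\subsection{The class is an eta quotient}

Define
\[
\delta:E_1(H)\longrightarrow H^\times/H^{\times3},\qquad
\delta(x,y)=y+\tfrac12\quad(x\ne0),\qquad \delta(E_1[\lambda])=1.
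\]
This is the usual homomorphism of $3$-isogeny descent \cite[Section 8.4]{Coh}.
It commutes with $G$, and $\delta\circ[\omega]=\delta$. Let
$u=h(p\tau)/h(\tau)$ be the number in \eqref{eq:u}.

\begin{proposition}\label{prop:class}
The point $Q=\Phi(p\tau)$ lies in $E_1(H)$, the number $u$ lies in $H^\times$,
and $\delta(Q)=u$.
\end{proposition}

\begin{proof}
The lattice $\Z p\tau+\Z$ has index $p$ in $\tau\OO_K$ and $p$ is inert, so its
order is $\OO_p$. Shimura's reciprocity law \cite[Theorem 6.31]{Shi} gives the
following. Let $F$ be a modular function of level $3q$, with Fourier
coefficients in $\Q(\zeta_{3q})$, which is finite at $p\tau$. Then $F(p\tau)$
lies in an abelian extension of $K$ unramified outside $3pq$, and for
$\alpha\in\OO_p$ prime to $3pq$,
\[
F(p\tau)^{\sigma_\alpha}=F^M(p\tau),\qquad\text{where}\quad
M\binom{p\tau}1=\alpha\binom{p\tau}1.
\]
Here $M$ acts through $\mathrm{GL}_2(\Z/3q\Z)$, with $\mathrm{SL}_2$ acting by
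substitution and $\diag(1,d)$ acting on coefficients by
$\zeta_{3q}\mapsto\zeta_{3q}^d$.

Write $\alpha=A+B\omega$ with $p\mid B$, and choose its sign so that
$A+B\equiv1\pmod3$. Then $\alpha\equiv\omega^B\pmod3$, and
\[
M=\begin{pmatrix}A-Br&-Bp\\B(r^2-r+1)/p&A+B(r-1)\end{pmatrix}
\equiv T^B\pmod3.
\]
We have $M\equiv\diag(1,\det M)\gamma\pmod{3q}$ for some
$\gamma\in\Gamma_0(3q)$. Since $\det M\equiv1\pmod3$, it follows that
$F^M=F\circ\gamma$ whenever $F$ has coefficients in $K$. The upper left entry
of $\gamma$ is congruent to $\alpha$ modulo $\varpi$. So \eqref{eq:chi},
\eqref{eq:k} and cubic reciprocity give
\begin{equation}\label{eq:rec}
\chi(\gamma)=\omega^B\cub\alpha\varpi^{-1}
=\cub{\omega^{-B}\alpha}\varpi^{-1}
=\cub\varpi\alpha^{2}=\frac{\sigma_\alpha(t^2)}{t^2}.
\end{equation}

Put $g=\varpi^{-4}h$, so that $g(p\tau)=u$. By \eqref{eq:Phi} and
\eqref{eq:key},
\begin{equation}\label{eq:three}
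Y=gw^3,\qquad(\xi/w)^3=g\,(Y-1),\qquad(\xi/w^2)^3=g^2(1-1/Y).
\end{equation}
The series $h^2(1-1/Y)$ has coefficients in $K$ and leading coefficient $1$, so
the last identity shows that $t^2\xi$ has coefficients in $K$. For
$v\in K(X_0(q))$, apply the reciprocity law to $v$ and to $t^2\xi v$, and use
\eqref{eq:rec}. We find that each of $v$ and $\xi v$, if finite at $p\tau$,
takes there a value in $H$. In particular $u\in H^\times$ and $Q\in E_1(H)$.

If $Y(p\tau)\ne0,\infty$, the first identity of \eqref{eq:three} gives
$\delta(Q)=u$. If $Y(p\tau)$ is $0$ or $\infty$, then $\delta(Q)=1$, and the
second or third identity shows that $u$ is a cube in $H$.
\end{proof}

\subsection{The norm of the class}

\begin{proposition}\label{prop:norm}
The number $u$ is a unit, and $\Nm_{H/K}u=(\varpi/p)_3$.
\end{proposition}

\begin{proof}
We use a classical integrality criterion (compare
\cite[Chapters 5 and 12]{Lang}). Let $\ell$ be prime, and let $v$ be a function
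on $X_0(\ell)$ with poles only at the cusps. If $v$ and
$v^*(z)=v(-1/(\ell z))$ have Fourier coefficients in $\Z$, then the values of
$v$ at CM points are algebraic integers. Indeed, the elementary symmetric
functions of $v(z)$ and the $v^*((z+a)/\ell)$, $0\le a<\ell$, lie in $\Z[j]$.

\emph{1. The unit property.}
The function $v_\ell(z)=\Delta(z)/\Delta(\ell z)$ satisfies
$v_\ell^*=\ell^{12}/v_\ell$. By the criterion for $v_\ell$ and $v_\ell^*$, its
CM values are units away from $\ell$. Since
\[
u^3=\frac{v_q(p\tau)}{v_q(\tau)}=\frac{v_p(q\tau)}{v_p(\tau)},
\]
$u$ is a unit both away from $q$ and away from $p$. So it is a unit.

\emph{2. Kronecker's congruence.}
For $v=h$ and $v=h^*=q^4/h$, consider the polynomial in $U$
\[
\Psi_v=\bigl(U-v(pz)\bigr)\prod_{a=0}^{p-1}
\Bigl(U-v\Bigl(\frac{z+a}p\Bigr)\Bigr)
-\bigl(U-v(z)^p\bigr)\bigl(U^p-v(z)\bigr).
\]
Its coefficients are functions on $X_0(q)$ with poles only at the cusps. Their
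Fourier coefficients are rational integers which vanish modulo $1-\zeta_p$,
hence modulo $p$. The involution $z\mapsto-1/(qz)$ commutes with the Hecke
correspondence $T_p$, so it takes $\Psi_h$ to $\Psi_{h^*}$. The criterion
therefore applies to the coefficients of $\Psi_h/p$, as well as to $h$. Setting
$z=\tau$ and $U=h(p\tau)$, we obtain
\[
\bigl(h(p\tau)-\varpi^{4p}\bigr)\bigl(h(p\tau)^p-\varpi^4\bigr)
\equiv0\pmod{p\OO_H}.
\]
As $\varpi^{p^2}\equiv\varpi\pmod p$, the second factor is congruent to the
$p$-th power of the first. Hence $u\equiv\varpi^{4(p-1)}$ modulo every prime of
$H$ above $p$.

\emph{3. The norm.}
The same congruence then holds for each $u^\sigma$ with $\sigma\in G$. Since
$|G|=(p+1)/3$,
\[
\Nm_{H/K}u\equiv\varpi^{4(p^2-1)/3}\equiv\cub\varpi p\pmod p.
\]
Both ends are units of $K$, and the six units are distinct modulo $p$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

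\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\iota:E_\varpi\to E_1$ be the isomorphism
$(x,y)\mapsto(x/t^2,y/\varpi)$. Since $\Lambda$ is the period lattice of $f$ on
$X_\Gamma$, we have $\iota\circ\varphi=[\beta]\circ\Phi$ for some nonzero
$\beta\in\OO_K$. So $\iota(P)=[\beta]Q$, which shows that
$P\in E_\varpi(H(t))$, and
\[
\iota(z_i)=[\beta]Z_i,\qquad\text{where}\quad
Z_i=\sum_{\sigma\in G}[\kappa(\sigma)^{-i}]Q^\sigma\in E_1(H).
\]
The weights do not affect $\delta$. Propositions \ref{prop:class} and
\ref{prop:norm} therefore give
\[
\delta(Z_i)=\Nm_{H/K}u=\cub\varpi p,
\]
which is $\omega$ or $\omega^2$ by \eqref{eq:aux}. This is not a cube in $H$,
because $K(\zeta_9)/K$ ramifies at $\lambda$ and $H/K$ does not. Hence
$Z_i\notin E_1[\lambda]$.

Put $n=p^i$. Since $Z_i^\sigma=[\kappa(\sigma)^i]Z_i$, the isomorphism
$(x,y)\mapsto(\sqrt[3]p^{\,2i}x,ny)$ takes $Z_i$ to a point
$R\in E_n(K)\setminus E_n[\lambda]$, and $R_i=[\beta]R$.

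Now $E_n(K)_{\mathrm{tors}}=E_n[\lambda]$. Indeed, $E_n$ has good supersingular
reduction at $5$, so the torsion injects into
$E_n(\F_{25})\simeq(\Z/6\Z)^2$. A point of order $2$ has $x^3=-n^2/4$, and a
point of order $3$ outside $E_n[\lambda]$ has $x^3=-n^2$. Neither equation is
solvable in $K$, as the valuation at $p$ shows. Thus $R$ has infinite order,
and so do $R_i$ and $z_i$.

Finally, complex conjugation acts semilinearly on the nonzero $K$-vector space
$E_n(K)\otimes\Q$, so it fixes a nonzero vector. Hence $E_n(\Q)$ is infinite,
and the isogenous curve $a^3+b^3=n$ has infinitely many rational points. They
satisfy $ab\ne0$, since $n$ is not a cube.
\end{proof}

\section{The example \texorpdfstring{$p=17$, $q=13$}{p=17, q=13}}\label{sec:ex}

Take $\varpi=4+3\omega$ and $r=23$. Here $k=4$ and
\[
h=e(-4z)-8e(-3z)+20e(-2z)-70+\cdots.
\]
The number $\Sigma$ of Section \ref{sec:J} is $7-8\cdot4+20\cdot3=35$. It is
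prime to $3$, and $8\Sigma=280=-kc_0$.

Modulo $\varpi$ we have $\omega\equiv3$ and $17^4\equiv9$. So
$(\varpi/17)_3=(17/\varpi)_3=\omega^2$, and Section \ref{sec:unit} predicts
that the unweighted trace of $Q$ has descent class $\omega^2$.

We can compare this with the computation in \cite[Section 6]{Yin}. There
$\varphi(\tau)=(0,\varpi/2)$, which matches our normalization $Y(\tau)=1$, and
the unweighted trace of $P$ is found to be $(-t^2,\varpi\sqrt{-3}/2)$. Its
image on $E_1$ is $(-1,\sqrt{-3}/2)$, with descent class
\[
\frac{1+\sqrt{-3}}2=-\omega^2.
\]
This agrees with the prediction, since $-1$ is a cube.

\begin{thebibliography}{99}

\bibitem{AL} A.~O.~L. Atkin and W.-C.~W. Li, \emph{Twists of newforms and
pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978), 221--243.

\bibitem{BS} B.~J. Birch and N.~M. Stephens, \emph{The parity of the rank of
the Mordell--Weil group}, Topology 5 (1966), 295--299.

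\bibitem{BT} A. Burungale and Y. Tian, \emph{A proof of Sylvester's
conjecture}, arXiv:2609.14893.

\bibitem{Coh} H. Cohen, \emph{Number Theory, Volume I: Tools and Diophantine
Equations}, Graduate Texts in Mathematics 239, Springer, 2007.

\bibitem{DV} S. Dasgupta and J. Voight, \emph{Sylvester's problem and mock
Heegner points}, Proc. Amer. Math. Soc. 146 (2018), 3257--3273.

\bibitem{Elk} N.~D. Elkies, \emph{Heegner point computations}, in Algorithmic
Number Theory (ANTS-I), Lecture Notes in Computer Science 877, Springer, 1994,
122--133.

\bibitem{Gross} B.~H. Gross, \emph{Heegner points on $X_0(N)$}, in Modular
Forms (Durham, 1983), Horwood, 1984, 87--105.

\bibitem{Katz} N.~M. Katz, \emph{Galois properties of torsion points on abelian
varieties}, Invent. Math. 62 (1981), 481--502.

\bibitem{Lang} S. Lang, \emph{Elliptic Functions}, second edition, Graduate
Texts in Mathematics 112, Springer, 1987.

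\bibitem{Lig} G. Ligozat, \emph{Courbes modulaires de genre $1$}, M\'em. Soc.
Math. France 43 (1975).

\bibitem{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ.
Math. IH\'ES 47 (1977), 33--186.

\bibitem{Maz79} B. Mazur, \emph{On the arithmetic of special values of $L$
functions}, Invent. Math. 55 (1979), 207--240.

\bibitem{Miy} T. Miyake, \emph{Modular Forms}, Springer, 1989.

\bibitem{Ren} Y. Ren, \emph{Arithmetic of Eisenstein quotients},
arXiv:1612.08592.

\bibitem{Sel} E.~S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$},
Acta Math. 85 (1951), 203--362.

\bibitem{Ser} J.-P. Serre, \emph{Une interpr\'etation des congruences relatives
\`a la fonction $\tau$ de Ramanujan}, S\'eminaire Delange--Pisot--Poitou 9
(1967/68), expos\'e 14.

\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of
Automorphic Functions}, Princeton University Press, 1971.

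\bibitem{Shi73} G. Shimura, \emph{On the factors of the jacobian variety of a
modular function field}, J. Math. Soc. Japan 25 (1973), 523--544.

\bibitem{Yin8} H. Yin, \emph{On the $8$ case of Sylvester conjecture},
arXiv:1912.13338.

\bibitem{Yin47} H. Yin, \emph{A proof of the $4,7$ cases of Sylvester's
conjecture on cube sums}, arXiv:2605.25917.

\bibitem{Yin} H. Yin, \emph{A concise proof of the 8 case of Sylvester's
conjecture}, arXiv preprint, October 2026.

\end{thebibliography}

\end{document}
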